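# Dimension and nonlinear superpositions: 2n+1 is optimal for every continuous operation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gartside and Feng characterize locally compact separable metrizable spaces of dimension at most $n$ by additive superpositions with $2n+1$ terms. We prove the sharp characterization for arbitrary continuous operations. On a compactum of dimension $n\ge2$, superpositions with $2n$ outer functions and fixed inner functions form a meagre set, whatever continuous operation combines them. This remains true if the operation is a Hölder function chosen separately for each represented function. Conversely, with one universal operation, $2n+1$ scalar outer functions represent every continuous map into $\mathbb R^d$, however large $d$ is.

## 1. Introduction

Throughout, $\dim$ is covering dimension, $C(X)$ is the space of continuous real functions, $I=[0,1]$ and $[k]=\{1,\dots,k\}$. Compact spaces are Hausdorff, and a *compactum* is a compact metrizable space.

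### Known results

Functions $\varphi_1,\dots,\varphi_k\in C(X)$ form a *basic family* if every $f\in C(X)$ equals $\sum_i g_i\circ\varphi_i$ for some *outer functions* $g_i\in C(\mathbb R)$.

* Kolmogorov [K], for cubes, and Ostrand [O] proved that an $n$-dimensional compactum has a basic family of size $2n+1$.
* Sternfeld [S1, S2] proved that $2n$ functions never suffice when $n\ge2$. Levin [L] gave another proof, and Dzhenzher [Dz] simplified part of the argument.
* Hattori [H] extended the upper bound to bounded functions on locally compact separable metrizable spaces.
* The Main Theorem of Gartside and Feng [GF] has a qualitative and a quantitative part. The first says that a Tychonoff space is locally compact, separable metrizable and finite dimensional if and only if it has a finite basic family. Equivalently, its bounded continuous functions are generated, using $C(\mathbb R)$, by countably many functions and countably many continuous operations. The second says, for $n\ge1$, that such a space has dimension at most $n$ if and only if it has a basic family of size $2n+1$.
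* Feng and Gartside [FG] later showed that all other separable metrizable spaces need continuum many inner functions.

Thus general operations were known to force finite dimension, but the sharp bound was known only for addition. Sternfeld's proof rests on linear duality and cancellation in signed sums, which are unavailable for other operations.

### New results

Let $\mathcal H$ be a set of continuous functions $H:\mathbb R^p\to\mathbb R$, where $p$ may depend on $H$. Call $\mathcal H$ *tame* if, for all $p$ and $R$, the restrictions to $[-R,R]^p$ of its $p$-ary members form a countable union of equicontinuous sets. Every countable set of continuous operations is tame. So is the set of **all** locally Hölder functions, and so is any countable union of tame sets.

For $\Phi\subset C(X)$, a *$k$-term superposition over $(\Phi,\mathcal H)$* is a function
$$
x\longmapsto H\bigl(\psi_1(x),\dots,\psi_q(x),\ g_1(\varphi_1(x)),\dots,g_k(\varphi_k(x))\bigr), \tag{1}
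$$
where $q\ge0$, $\psi_l,\varphi_i\in\Phi$, $H\in\mathcal H$ and $g_i\in C(\mathbb R)$. Only the outer functions are counted: $q$ is unrestricted.

**Theorem A.** *Let $X$ be a Tychonoff space and $n\ge1$. The following are equivalent.*

(a) *$X$ is locally compact, separable and metrizable, and $\dim X\le n$.*

(b) *There are $\varphi_1,\dots,\varphi_{2n+1}\in C(X)$ and, for each $d\ge1$, a continuous $M_d:\mathbb R^{2n+1}\to\mathbb R^d$ such that every continuous $f:X\to\mathbb R^d$ has the form*
$$f=M_d(g_1\circ\varphi_1,\dots,g_{2n+1}\circ\varphi_{2n+1}),\qquad g_i\in C(\mathbb R).$$

(c) *There are a countable $\Phi\subset C(X)$ and a tame $\mathcal H$ such that every bounded $f\in C(X)$ is a $(2n+2)$-term superposition over $(\Phi,\mathcal H)$.*

*The operation $M_d$ can be chosen to depend only on $n$ and $d$.*

The main ingredient is a nonlinear version of Sternfeld's theorem.

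**Theorem B.** *Let $X$ be a compactum with $\dim X\ge n\ge2$. For every countable $\Phi\subset C(X)$ and every tame $\mathcal H$, the $2n$-term superpositions over $(\Phi,\mathcal H)$ form a meagre subset of $C(X)$.*

It follows from a statement in which no operation appears.

**Theorem C.** *Let $X$ be a compactum with $\dim X\ge n\ge2$, let $\varphi_1,\dots,\varphi_{2n}\in C(X)$, and let $\varepsilon>0$. There are disjoint compact sets $A,B\subset X$ such that, for all continuous $g_1,\dots,g_{2n}:\mathbb R\to I$, some $a\in A$ and $b\in B$ satisfy*
$$|g_i(\varphi_i(a))-g_i(\varphi_i(b))|<\varepsilon\qquad\text{for all } i\in[2n].$$

To my knowledge these theorems are new, and Theorems B and C are new already for the square. They improve the quantitative part of [GF] in two directions.

1. The dimension bound holds for arbitrary continuous operations. Sternfeld's theorem is the case of Theorem B in which $H$ is addition. We do not use his theorem, so we also obtain a new proof of it.
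2. Vector-valued maps need no extra outer functions. If $X$ is as in (a) and $\dim X=n\ge2$, the least number of scalar outer functions in a representation as in (b) is **exactly $2n+1$, for every $d$**. Coordinatewise additive representation uses $d(2n+1)$. Any linear $M_d$ needs at least $2n+d$: compose it with a nonzero functional annihilating $d-1$ of its columns, and apply Theorem B.

Some restriction on $\mathcal H$ is necessary, since on a closed subset of $\mathbb R^q$ every continuous function has the form (1) with $k=0$. The interval shows that Theorem B fails for $n=1$. We make no claim about schemes in which the freely chosen outer functions are nested inside one another.

From [GF] we take only the short argument reproduced in Section 8. We neither use nor reprove its additive construction for unbounded functions (Lemma 10 there), in which I could not verify the truncation of the outer functions in Step 3.

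## 2. Standard facts

A family of sets has *multiplicity at most $r$* if no point belongs to more than $r$ members. A finite closed family in a normal space can be enlarged to an open family whose closures have the same multiplicity, within any prescribed neighbourhoods. Hence the dimension of a compact space can be computed with open or closed refinements.

For (D1)–(D3) see [E], for (D4) see [Dr, Sp], and for (D5) see [O].

**(D1)** For normal spaces, $\dim$ is monotone on closed subsets, satisfies the countable closed sum theorem, and satisfies $\dim\beta Y=\dim Y$. If a closed set $F\subset Y$ and all closed sets disjoint from $F$ have dimension at most $r$, then $\dim Y\le r$ (Dowker). For nonempty compact spaces, $\dim(Y\times Y')\le\dim Y+\dim Y'$.

**(D2)** (Hurewicz–Morita.) Let $Z\to Y$ be a continuous map of compact spaces, with $Y$ metrizable or zero-dimensional. If all fibres have dimension at most $r\ge0$, then $\dim Z\le\dim Y+r$.

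**(D3)** (Cantor manifold theorem.) A compactum of finite dimension $m\ge2$ contains a continuum without cut points in which every nonempty relatively open set contains a compactum of dimension $m$.

**(D4)** Let $\check H^*$ be Čech cohomology of compact pairs. It is continuous, vanishes above the covering dimension, and satisfies the Künneth formula over a field $\mathbb F$. The natural map $\check H^m(\,\cdot\,;\mathbb Z)\otimes\mathbb F\to\check H^m(\,\cdot\,;\mathbb F)$ is injective. A compactum $X$ of finite dimension $m\ge1$ has a closed subset $C$ with $\check H^m(X,C;\mathbb Z)\ne0$ (Alexandroff). Every element of this group is the pullback of the generator under a map $(X,C)\to(S^m,*)$ (Hopf).

**(D5)** Let $K$ be a compact metric space with $\dim K\le n$, and let $\delta>0$. There are $2n+1$ finite families, each consisting of pairwise disjoint compact sets of diameter less than $\delta$, such that every point of $K$ is covered by at least $n+1$ of the families.

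## 3. A covering lemma

The following lemma combines the Lebesgue covering ("Hex") theorem with Hurewicz's theorem on fibres.

**Lemma 1.** *Let $\pi_i:Z\to Y_i$, $i\in[k]$, be continuous maps of nonempty compact spaces, with $\dim Z\ge k\ge1$. Suppose that, for every nonempty $S\subset[k]$, all fibres of $(\pi_i)_{i\in S}$ have dimension at most $k-|S|$.*

*Then there are open covers $\mathcal V_i$ of $Y_i$ with the following property. Whenever closed sets $W_1,\dots,W_k$ cover $Z$, some $W_i$ has a component whose $\pi_i$-image lies in no member of $\mathcal V_i$.*

**Proof.** Choose zero-dimensional compact spaces $D_i$ and continuous surjections $p_i:D_i\to Y_i$. For example, take the Stone–Čech compactification of $Y_i$ with the discrete topology.

Let $\Sigma$ be the compact join of $D_1,\dots,D_k$. Its points are formal sums $\sum t_id_i$, where $t$ lies in the simplex $\Delta^{k-1}$, $d_i\in D_i$, and $d_i$ is forgotten when $t_i=0$. Consider the closed set
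$$
T=\Bigl\{\bigl(z,\textstyle\sum t_id_i\bigr)\in Z\times\Sigma:\ \pi_i(z)=p_i(d_i)\text{ whenever }t_i>0\Bigr\}.
$$

We first show that $\dim T\le k-1$. Project $T$ to $\Delta^{k-1}$. The fibre over a point with support $S$ maps to the zero-dimensional space $\prod_{i\in S}D_i$, and the fibres of this last map are fibres of $(\pi_i)_{i\in S}$. By (D2), it has dimension at most $k-|S|$.

The open face with support $S$ is a countable union of compacta of dimension at most $|S|-1$. By (D2), their preimages in $T$ have dimension at most $k-1$. The sum theorem gives $\dim T\le k-1$.

Suppose the conclusion of the lemma fails. Let $\mathcal U$ be any finite open cover of $Z$. We refine it with multiplicity at most $k$, contradicting $\dim Z\ge k$.

Cover $T$ by a finite family $\mathcal O$ of open subsets of $Z\times\Sigma$, of multiplicity at most $k$, each contained in some $U\times\Sigma$ with $U\in\mathcal U$. Given closed neighbourhoods $N_i$ of the diagonals in $Y_i^2$, define $T(N)$ like $T$, but with the condition $(\pi_i(z),p_i(d_i))\in N_i$ in place of equality. These compact sets form a downward directed family with intersection $T$. So we can fix the $N_i$ with $T(N)\subset\bigcup\mathcal O$.

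Choose open covers $\mathcal V_i$ with $V\times V\subset N_i$ for all $V\in\mathcal V_i$. By supposition, $Z$ has a closed cover $W_1,\dots,W_k$ such that each component of $W_i$ lies in some $\pi_i^{-1}(V)$, $V\in\mathcal V_i$. Components of compact spaces have bases of clopen neighbourhoods. Hence $W_i$ is a finite disjoint union of closed sets, each lying in some $\pi_i^{-1}(V)$. Enlarge these to disjoint open sets with the same property, and call their union $W_i'$.

There is then a locally constant map $d_i:W_i'\to D_i$ with $(\pi_i(z),p_i(d_i(z)))\in N_i$. Take a partition of unity $(t_i)$ subordinate to $(W_i')$. The map
$$s(z)=\bigl(z,\textstyle\sum t_i(z)d_i(z)\bigr)$$
is continuous and sends $Z$ into $T(N)$. Thus $s^{-1}(\mathcal O)$ is an open cover of multiplicity at most $k$ refining $\mathcal U$. ∎

## 4. Ultracopowers

We want to apply Lemma 1 to a space of pairs of points of $X$. However, $\dim X^2$ can be smaller than $2\dim X$ [Bo]. Passing to an ultracopower [Ba] removes this defect.

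Fix a free ultrafilter $\mathfrak u$ on $\mathbb N$. For a compactum $X$ and closed sets $A_j\subset X$, put
$$
X^*=\bigcap_{U\in\mathfrak u}\overline{U\times X},\qquad
[A_j]=X^*\cap\overline{\bigcup_j\{j\}\times A_j},
$$
with closures in $\beta(\mathbb N\times X)$. Since $\mathbb N\times X$ is normal, taking these closures preserves the multiplicity of a finite closed family.

A continuous $\varphi:X\to I$ induces $\varphi^*:X^*\to I^*$. Continuous maps $h_j$ from $X$ into a fixed compact space define a map on $\mathbb N\times X$. We write $\lim h_j$ for the restriction to $X^*$ of its Stone–Čech extension. Two elementary observations will be used.

**(U1)** Disjoint closed sets $P,Q\subset X^*$ lie in sets $[A_j]$, $[B_j]$ with $A_j\cap B_j=\varnothing$ for all $j$. Indeed, take the traces on $\mathbb N\times X$ of disjoint closed neighbourhoods of $P$ and $Q$.

**(U2)** If $a\in[A_j]$ and $V$ is an open neighbourhood of $(\lim h_j)(a)$, then $\{j:h_j(A_j)\cap V\ne\varnothing\}\in\mathfrak u$. Otherwise $a$ would lie in the closure of a set mapped outside $V$.

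**Lemma 2.** *If $X$ is a compactum of finite dimension $m\ge1$, there are disjoint closed $P,Q\subset X^*$ with $\dim(P\times Q)\ge2m$.*

**Proof.** Choose a closed $C\subset X$ with $G=\check H^m(X,C;\mathbb Z)\ne0$. Choose a field $\mathbb F$ and elements $\alpha_j\in G$ as follows.

* If $G\ne pG$ for some prime $p$, let $\mathbb F=\mathbb Z/p$ and take all $\alpha_j\notin pG$.
* Otherwise $G$ is divisible. Let $\mathbb F=\mathbb Q$ and take $\alpha_j$ with $j!\,\alpha_j\ne0$.

Represent $\alpha_j$ by $h_j:(X,C)\to(S^m,*)$, and extend these maps to $h:\beta(\mathbb N\times X)\to S^m$. For $U\in\mathfrak u$, the map $h$ defines a class
$$\alpha_U\in\check H^m(\overline{U\times X},\overline{U\times C};\mathbb Z)$$
which restricts to $\alpha_j$ for every $j\in U$. In the first case $\alpha_U$ is not divisible by $p$. In the second it has infinite order, because $U$ is infinite. In both cases its image with coefficients in $\mathbb F$ is nonzero.

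These classes are compatible under restriction, so continuity gives $\check H^m(X^*,[C];\mathbb F)\ne0$. By the Künneth formula, $\dim(X^*\times X^*)\ge2m$.

The diagonal has dimension $\dim X^*\le m\le2m-1$. By Dowker's theorem, some closed set disjoint from the diagonal has dimension at least $2m$. Cover this set by finitely many products $P\times Q$ of disjoint closed sets, and apply the sum theorem. ∎

**Lemma 3.** *Let $S$ be finite, and let $\varphi_S=(\varphi_i)_{i\in S}:X\to I^S$ be a continuous map of a compactum with all fibres of dimension at most $r\ge0$. Then all fibres of $(\varphi_i^*)_{i\in S}:X^*\to(I^*)^S$ have dimension at most $r$.*

**Proof.** Let $F$ be the fibre over $(y_i)$. Let $\{U_l\}$ be a finite open cover of $\beta(\mathbb N\times X)$, and take an open cover $\{U_l'\}$ with $\overline{U_l'}\subset U_l$. It suffices to cover $F$ by closed subsets of the $U_l$ with multiplicity at most $r+1$.

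Call a closed subset of $X$ *$j$-good* if it is the union of a closed family $(C_l)$ of multiplicity at most $r+1$ with $\{j\}\times C_l\subset U_l'$. Closed subsets and finite disjoint unions of $j$-good sets are $j$-good. Every fibre of $\varphi_S$ has a $j$-good neighbourhood. By compactness, there is $\delta_j>0$ such that the preimage of every closed box with sides at most $\delta_j$ is $j$-good.

Put $\theta_j(t)=\cos(2\pi t/\delta_j)$. Choose signs $\sigma_i$ with $\sigma_i(\lim\theta_j)(y_i)\ge0$, and set
$$E_{ij}=\{t\in I:\sigma_i\theta_j(t)\ge-\tfrac12\},\qquad T_j=\varphi_S^{-1}\Bigl(\prod_{i\in S}E_{ij}\Bigr).$$
Each $E_{ij}$ is a finite disjoint union of closed intervals of length less than $\delta_j$. So $T_j$ is $j$-good, say through the family $(C_{lj})_l$.

The extensions of the functions $(j,x)\mapsto\sigma_i\theta_j(\varphi_i(x))$ exceed $-1/2$ on a neighbourhood of $F$. Hence $F\subset[T_j]$. The sets $[C_{lj}]$, one for each $l$, cover $F$, lie in the respective $U_l$, and have multiplicity at most $r+1$. ∎

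**Lemma 4.** *For every open cover $\mathcal V$ of $I^*$ there are $\eta_j>0$ with the following property. If, for each $j$, the closed set $E_j\subset I$ contains no interval of length $\eta_j$, then every connected subset of $[E_j]$ lies in a member of $\mathcal V$.*

**Proof.** Take a finite open cover $\{U_l\}$ of $\beta(\mathbb N\times I)$ such that the sets $\overline{U_l}\cap I^*$ refine $\mathcal V$. Choose $\eta_j$ so that every subset of $\{j\}\times I$ of diameter at most $2\eta_j$ lies in some $U_l$.

Cutting at points outside $E_j$ splits $E_j$ into finitely many disjoint closed sets of diameter at most $2\eta_j$. Grouping the pieces, we partition $\bigcup_j\{j\}\times E_j$ into closed sets $C_l\subset U_l$. Their closures are disjoint and cover $[E_j]$. A connected subset of $[E_j]$ therefore lies in one of them. ∎

## 5. Proof of Theorem C

Fix $\varepsilon>0$. After rescaling, we may assume that all inner functions take values in $I$. Below, $g=(g_1,\dots,g_k)$ denotes a tuple of continuous maps $I\to I$. Say that $g$ *collides on $(A,B)$* if there are $a\in A$ and $b\in B$ with
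$$|g_i\varphi_i(a)-g_i\varphi_i(b)|<\varepsilon\qquad\text{for all }i\in[k].$$

We first show that a collision can be avoided only if some outer function loses a fixed amount of oscillation on an interval of fixed length. We then iterate this loss. Passing to fibres and to Cantor manifolds follows a pattern familiar from Sternfeld's work.

**Proposition 5.** *Let $X$ be a compactum with $\dim X\ge1$, and let $\varphi_1,\dots,\varphi_k:X\to I$ be continuous, where $0\le k\le2\dim X$. There are disjoint compact $A,B\subset X$ and $\eta>0$ such that every $g$ satisfies at least one of the following.*

(i) *$g$ collides on $(A,B)$.*

(ii) *For some $i$ and some closed interval $J\subset\varphi_i(X)$ of length $\eta$,*
$$\operatorname{diam}g_i(J)\le\operatorname{diam}g_i(\varphi_i(X))-\varepsilon/2.$$

**Proof.** We use induction on $k$. For $k=0$, take two distinct singletons.

Let $k\ge1$. Suppose first that, for some nonempty $S\subset[k]$, a fibre $F$ of $\varphi_S$ satisfies $2\dim F>k-|S|$. Then $\dim F\ge1$. Apply the induction hypothesis to $F$ and the functions $\varphi_i$, $i\notin S$. The resulting $A,B,\eta$ also work for $X$: the functions indexed by $S$ are constant on $F$, and (ii) for $F$ implies (ii) for $X$.

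We may therefore assume that, for every nonempty $S$, all fibres of $\varphi_S$ have dimension at most $\lfloor(k-|S|)/2\rfloor$. Taking $S=[k]$ and using (D2), we see that $\dim X$ is finite.

Take $P,Q$ from Lemma 2 and put
$$Z=P\times Q,\qquad \pi_i(a,b)=(\varphi_i^*(a),\varphi_i^*(b))\in I^*\times I^*.$$
Then $\dim Z\ge k$. By Lemma 3 and the product inequality, the fibres of $(\pi_i)_{i\in S}$ have dimension at most $k-|S|$. Let $\mathcal V_i$ be the covers given by Lemma 1.

By compactness, there is an open cover $\mathcal V$ of $I^*$ such that $\{V\times V':V,V'\in\mathcal V\}$ refines every $\mathcal V_i$. Choose $\eta_j$ by Lemma 4, and choose $A_j,B_j$ for $P,Q$ by (U1).

We claim that some triple $(A_j,B_j,\eta_j)$ works. Suppose not. For each $j$, choose $g^j$ violating both (i) and (ii) for that triple. Put
$$G_i=\lim_j\,(g_i^j\circ\varphi_i):X^*\to I,\qquad
W_i=\{(a,b)\in Z:|G_i(a)-G_i(b)|\ge\varepsilon\}.$$

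*The closed sets $W_i$ cover $Z$.* Otherwise, for some $(a,b)\in Z$, the vectors $(G_i(a))_i$ and $(G_i(b))_i$ have open neighbourhoods $O,O'\subset I^k$ such that $\|v-v'\|_\infty<\varepsilon$ for all $v\in O$, $v'\in O'$. By (U2), for some $j$ the map $(g_i^j\varphi_i)_i$ sends a point of $A_j$ into $O$ and a point of $B_j$ into $O'$. Then $g^j$ collides on $(A_j,B_j)$, contrary to its choice.

*The components of $W_i$ have small images.* Let $\mu_{ij}$ and $\nu_{ij}$ be the minimum and maximum of $g_i^j$ on $\varphi_i(X)$. Define
$$
\begin{aligned}
E^+_{ij}&=\{t\in\varphi_i(X):g_i^j(t)\ge\mu_{ij}+\varepsilon/2\},\\
E^-_{ij}&=\{t\in\varphi_i(X):g_i^j(t)\le\nu_{ij}-\varepsilon/2\}.
\end{aligned}
$$
Since $g^j$ violates (ii), neither set contains an interval of length $\eta_j$.

Let $\mu_i,\nu_i$ be the $\mathfrak u$-limits of $\mu_{ij},\nu_{ij}$, so that $\mu_i\le G_i\le\nu_i$. On a component $K$ of $W_i$, the sign of $G_i(a)-G_i(b)$ is constant. Suppose it is positive; the other case is symmetric. For every $(a,b)\in K$,
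$$G_i(a)\ge\mu_i+\varepsilon,\qquad G_i(b)\le\nu_i-\varepsilon.$$

The extension of $(j,x)\mapsto g_i^j\varphi_i(x)-\mu_{ij}$ thus exceeds $\varepsilon/2$ near $a$. It follows that $\varphi_i^*(a)\in[E_{ij}^+]$, where the bracket is taken over $j$. Likewise $\varphi_i^*(b)\in[E_{ij}^-]$. By Lemma 4, each coordinate projection of the connected set $\pi_i(K)$ lies in a member of $\mathcal V$. Hence $\pi_i(K)$ lies in a member of $\mathcal V_i$.

This holds for every $i$ and every component $K$, contradicting Lemma 1. ∎

The next lemma provides room to repeat the construction.

**Lemma 6.** *Let $Y$ be a nondegenerate metric continuum without cut points, and let $\varphi_1,\dots,\varphi_k\in C(Y)$. There is a nonempty open $D\subset Y$ such that $\varphi_i^{-1}(J)\not\subset D$ for every $i$ and every nonempty open interval $J\subset\varphi_i(Y)$.*

**Proof.** The property passes to smaller sets $D$. So it suffices to show, for a single function $\varphi$, that every nonempty open $U\subset Y$ contains such a $D$.

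If this fails, every nonempty open subset of $U$ contains $\varphi^{-1}(J)$ for some nonempty open interval $J\subset\varphi(Y)$. Recursively, we find nondegenerate closed intervals $J_1\supset J_2\supset\cdots$ in the interior of $\varphi(Y)$ such that $\varphi^{-1}(J_l)\subset U$ and $\operatorname{diam}\varphi^{-1}(J_l)<1/l$. To obtain $J_{l+1}$, use a small open subset of $\varphi^{-1}(\operatorname{int}J_l)$.

For $t\in\bigcap_lJ_l$, the fibre $\varphi^{-1}(t)$ is a single point. It separates the nonempty sets $\{\varphi<t\}$ and $\{\varphi>t\}$, so it is a cut point. This is a contradiction. ∎

**Proof of Theorem C.** Put $k=2n$. If $(\varphi_i)_{i\in[k]}$ identifies two points, take these as $A$ and $B$. Otherwise $X$ embeds in $I^k$ and is finite dimensional.

Call a compact $Y\subset X$ *large* if $\dim Y\ge n$, and put
$$\omega_g(Y)=\sum_{i=1}^k\operatorname{diam}g_i(\varphi_i(Y)).$$
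This quantity is monotone in $Y$ and lies in $[0,k]$. We prove the following by induction on $r\ge0$.

> $(P_r)$ Every large $Y$ contains disjoint compact sets $A,B$ such that every $g$ with $\omega_g(Y)<r\varepsilon/2$ collides on $(A,B)$.

For $r>2k/\varepsilon$ and $Y=X$, this is the theorem. The statement $(P_0)$ is vacuous.

Assume $(P_r)$, and let $Y$ be large. By (D3) and monotonicity, we may assume that $Y$ is a continuum without cut points in which every nonempty open set contains a large set. This is where $n\ge2$ is used.

Take $D\subset Y$ from Lemma 6 and a large $Y_0\subset D$. Proposition 5, applied to $Y_0$, gives $A_0,B_0\subset Y_0$ and $\eta>0$.

For each $i$, let $J_{il}$ run through those intervals $(l\eta/2,(l+1)\eta/2)$, $l\in\mathbb Z$, that lie in $\varphi_i(Y)$. Every closed interval of length $\eta$ in $\varphi_i(Y)$ contains one of them. By the choice of $D$, the finitely many open subsets
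$$\{y\in Y\setminus Y_0:\varphi_i(y)\in J_{il}\}$$
of $Y$ are nonempty. Since $Y$ has no isolated points, they contain large sets $Y_{il}$ that are pairwise disjoint over all pairs $(i,l)$.

Apply $(P_r)$ to each $Y_{il}$, obtaining $A_{il},B_{il}$. The sets
$$A=A_0\cup\bigcup_{i,l}A_{il},\qquad B=B_0\cup\bigcup_{i,l}B_{il}$$
are compact and disjoint.

Suppose $\omega_g(Y)<(r+1)\varepsilon/2$. If $g$ collides on $(A_0,B_0)$, we are done. Otherwise Proposition 5(ii) gives $i,l$ with
$$\operatorname{diam}g_i(\varphi_i(Y_{il}))\le\operatorname{diam}g_i(\varphi_i(Y))-\varepsilon/2.$$
The other summands of $\omega_g$ do not increase on passing from $Y$ to $Y_{il}$. Therefore $\omega_g(Y_{il})<r\varepsilon/2$, and $g$ collides on $(A_{il},B_{il})$. This proves $(P_{r+1})$. ∎

## 6. Proof of Theorem B

Each outer function is bounded on the compact set $\varphi_i(X)$, so by truncation we may take it bounded on $\mathbb R$. The $2n$-term superpositions thus form a countable union of sets $\mathcal S$ of the following kind:

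* the functions $\psi_1,\dots,\psi_q,\varphi_1,\dots,\varphi_{2n}$ in (1) are fixed;
* $|\psi_l|\le R$ and $|g_i|\le R$ for a fixed integer $R\ge1$;
* the restriction of $H$ to $[-R,R]^{q+2n}$ lies in a fixed equicontinuous set.

We show that each such $\mathcal S$ is nowhere dense. Let $f\in C(X)$ and $\delta>0$. Since the cube is compact, there is $\gamma>0$ such that $|H(v)-H(v')|<\delta$ for all the relevant $H$ and all $v,v'$ in the cube with $\|v-v'\|_\infty<\gamma$.

By the finite sum theorem, there is a compact $Y\subset X$ with $\dim Y\ge n$ on which $f$ varies by less than $\delta$ and each $\psi_l$ by less than $\gamma$. Apply Theorem C to $Y$ with $\varepsilon=\gamma/(2R)$, obtaining $A,B\subset Y$. Using the functions $(g_i+R)/(2R)$, we see that for every $h\in\mathcal S$ there are $a\in A$, $b\in B$ with $|h(a)-h(b)|<\delta$.

Take a continuous $\chi:X\to I$ equal to $0$ on $A$ and $1$ on $B$, and put $f'=f+4\delta\chi$. Then $|f'(a)-f'(b)|>3\delta$ for all $a\in A$, $b\in B$. Hence $\|f'-h\|>\delta$ for every $h\in\mathcal S$. So $f'\notin\overline{\mathcal S}$, while $\|f'-f\|\le4\delta$. ∎

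## 7. A universal operation

We prove (a)⇒(b) of Theorem A. Put $k=2n+1$. The outer functions will record successive approximations to $f$ at successively finer scales, and the operation will recover them by majority vote.

### The inner functions

This step is the standard Baire category argument (compare [Ka, H]). Fix a metric on $X$ and a proper continuous $\rho:X\to[0,\infty)$.

Given $\varphi_1,\dots,\varphi_k$, a *$\delta$-system* on a compact $K\subset X$ consists of finite families $\mathcal S_1,\dots,\mathcal S_k$ of nonempty compact subsets of $K$, of diameter less than $\delta$, such that:

* for each $i$, the sets $\varphi_i(S)$, $S\in\mathcal S_i$, are pairwise disjoint;
* every point of $K$ is covered by at least $n+1$ of the families.

Consider the tuples $(\varphi_i)$ with all $\varphi_i-\rho$ bounded and continuous. They form a complete space in the uniform metric. For fixed $K$ and $\delta$, the tuples admitting a $\delta$-system on $K$ form an open set. This set is dense: take families of very small mesh from (D5), and use Tietze's theorem to perturb $\varphi_i$ slightly so that it takes distinct constant values on the members of $\mathcal S_i$.

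Apply Baire's theorem with $K=\rho^{-1}[0,l]$ and $\delta=1/l$, for $l\ge1$. We obtain functions with
$$|\varphi_i-\rho|<1/4$$
which, by restriction, admit $\delta$-systems on every compact set for every $\delta>0$. Fix these functions.

### The operation

Fix $d$ and a totally bounded metric $\sigma$ inducing the usual topology on $\mathbb R^d$, such as the spherical metric. For $s\ge1$, let $N_s\subset\mathbb R^d$ be a finite $2^{-s-1}$-net for $\sigma$. Put
$$\delta_1=\frac18,\qquad\delta_{s+1}=\frac{\delta_s}{5|N_s|}.$$

Assign to the points $z\in N_s$, bijectively, the cosets
$$E_s(z)=\delta_s\bigl(\mathbb Z+l/|N_s|\bigr),\qquad 0\le l<|N_s|.$$
Let $L_s(z)$ be the closed $2\delta_{s+1}$-neighbourhood of $E_s(z)$. For each $s$, these neighbourhoods are pairwise disjoint.

Let $\Gamma\subset\mathbb R^k\times\mathbb R^d$ consist of the pairs $(u,y)$ such that $|y|\le|u_1|$ and, for every $s\ge1$, at least one of the following holds:

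* $(\alpha_s)$ $\operatorname{dist}(u_1,10\mathbb Z+5s)\le2$;
* $(\beta_s)$ for at least $n+1$ indices $i$, there is $z_i\in N_s$ with $u_i\in L_s(z_i)$ and $\sigma(z_i,y)\le2^{-s}$.

All these conditions are closed, so $\Gamma$ is closed.

Suppose $(u,y),(u,y')\in\Gamma$. Condition $(\alpha_s)$ fails for all even $s$ or for all odd $s$. For each such $s$, the two index sets in $(\beta_s)$ intersect, because $k=2n+1$. Disjointness of the sets $L_s(z)$ then gives $\sigma(y,y')\le2^{1-s}$. Hence $y=y'$.

The projection $\Gamma\to\mathbb R^k$ is therefore injective. It is proper because $|y|\le|u_1|$. So $\Gamma$ is the graph of a continuous map on a closed subset of $\mathbb R^k$. Extend this map, by Tietze's theorem, to $M_d:\mathbb R^k\to\mathbb R^d$. It depends only on $n$ and $d$.

### The outer functions

Let $f:X\to\mathbb R^d$ be continuous. Choose $\theta\in C(\mathbb R)$ such that
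$$
\theta(t)\ge1+\max\{|f(x)|:\rho(x)\le t+1\}, \tag{2}
$$
where $\max\varnothing=0$, and
$$
\theta(t)-t\in10\mathbb Z\quad\text{whenever }\operatorname{dist}(t,5\mathbb Z)\le2. \tag{3}
$$
To do so, add a sufficiently large multiple of $10$ to $t$ on each interval $[5l-2,5l+2]$, and interpolate linearly in the gaps.

Start with $g_i^0=\theta$. Given the functions $g_i^{s-1}$, consider the compact sets
$$K_{s,l}=\rho^{-1}\bigl(10l+5s+[1,9]\bigr),\qquad l\in\mathbb Z.$$
On each of them choose a system so fine that every member $S$ of its $i$-th family satisfies
$$\operatorname{diam}_\sigma f(S)<2^{-s-1},\qquad
\operatorname{diam}g_i^{s-1}(\varphi_i(S))<\delta_s/2.$$
Choose $z_S\in N_s$ within $\sigma$-distance $2^{-s}$ of every point of $f(S)$. Then choose $e_{i,S}\in E_s(z_S)$ within $\delta_s$ of every point of $g_i^{s-1}(\varphi_i(S))$.

For fixed $i$ and $s$, the compact sets $\varphi_i(S)$, taken over all $l$, are pairwise disjoint and form a locally finite family. This uses $|\varphi_i-\rho|<1/4$. Tietze's theorem gives $g_i^s\in C(\mathbb R)$ with
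$$g_i^s=e_{i,S}\ \text{ on each }\varphi_i(S),\qquad |g_i^s-g_i^{s-1}|\le\delta_s.$$
The uniform limits $g_i=\lim_s g_i^s$ are continuous and satisfy
$$|g_i-g_i^s|\le2\delta_{s+1},\qquad |g_i-\theta|\le1/4.$$

Fix $x\in X$ and put $u_i=g_i(\varphi_i(x))$. We check that $(u,f(x))\in\Gamma$. By (2), $|f(x)|\le u_1$. Now fix $s$.

* Suppose $x$ lies in some $K_{s,l}$. For at least $n+1$ indices $i$, it lies in a member $S$ of the $i$-th family. For these indices, $u_i\in L_s(z_S)$ and $\sigma(z_S,f(x))\le2^{-s}$. So $(\beta_s)$ holds.
* Otherwise $\operatorname{dist}(\rho(x),10\mathbb Z+5s)<1$, so $\operatorname{dist}(\varphi_1(x),10\mathbb Z+5s)<5/4$. By (3), $\operatorname{dist}(u_1,10\mathbb Z+5s)<3/2$. So $(\alpha_s)$ holds.

Thus $f(x)=M_d(u)$, as required. ∎

## 8. Completion of the proof of Theorem A

Section 7 proves (a)⇒(b). For (b)⇒(c), take $d=1$ and add a dummy variable to $M_1$.

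Assume (c). Metrizability and local compactness follow by the argument of [GF], which we recall. Every bounded $f\in C(X)$ has the form $F(\psi_1,\dots,\psi_p)$ with $\psi_l\in\Phi$ and $F\in C(\mathbb R^p)$. Since $X$ is Tychonoff, the evaluation map $X\to\mathbb R^\Phi$ is an embedding. Hence $X$ is separable and metrizable.

Suppose that $x_0\in X$ has no compact neighbourhood. Enumerate $\Phi$. Recursively choose pairwise disjoint infinite closed discrete sets
$$\{x_{s,j}:j\in\mathbb N\}\subset B(x_0,1/s)\setminus\{x_0\},\qquad s\ge1,$$
such that the first $s$ members of $\Phi$ converge along $(x_{s,j})_j$. This is possible because those functions are bounded on a small closed ball about $x_0$, and no such ball is compact.

Put $f(x_0)=0$, $f(x_{s,2j})=1/s$ and $f(x_{s,2j+1})=0$. This defines a bounded continuous function on a closed subset of $X$. Extend it by Tietze's theorem. A representation $f=F(\psi_1,\dots,\psi_p)$ would force $(f(x_{s,j}))_j$ to converge for all large $s$, which is false. So $X$ is locally compact.

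Finally, suppose $\dim X>n$. Since $X$ is $\sigma$-compact, the sum theorem gives a compact $K\subset X$ with $\dim K\ge n+1\ge2$. Every member of $C(K)$ extends to a bounded member of $C(X)$, and so is a $2(n+1)$-term superposition over $(\Phi|_K,\mathcal H)$. By Theorem B, the Banach space $C(K)$ is then meagre in itself, contradicting Baire's theorem. Hence $\dim X\le n$, and (a) holds. ∎
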